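\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\F{\mathbb{F}}
\newcommand\Qbar{\overline{\Q}}
\newcommand\cO{\mathcal{O}}
\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\cR{\mathcal{R}}
\newcommand\cU{\mathcal{U}}
\newcommand\bD{\mathbf{D}}
\newcommand\cyc{\chi_{\mathrm{cyc}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

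\begin{document}

\title[Modular Brauer Classes at All Places]{The Brauer class of a Modular
Endomorphism Algebra at All Places}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the endomorphism algebra of the motive of a non-CM newform at
every finite place from the local $p$-adic Galois representation, with no
auxiliary primes, except in one case where no local formula exists in
general. At dihedral supercuspidal primes the slope is replaced by an
invariant of the Hodge filtration. We construct newforms showing that this
invariant is needed.
\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be a newform of weight at least $2$ without complex multiplication,
and let $X$ be the endomorphism algebra of its motive. It is a central simple
algebra over a totally real field $F$, of order at most $2$ in $\Br(F)$
\cite{Ribet,Momose,BrG,GGQ}. Ribet \cite{Ribet} raised the problem of
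determining its class by pure thought. We ask for a formula for this class at
a place $v\mid p$ of $F$ which uses only the behaviour of $f$ at $p$.

Ghate, Gonz\'alez-Jim\'enez and Quer \cite[Theorem 2.2]{GGQ} found such a
formula for most $p$ prime to the level: $X$ splits at $v$ exactly when the
normalized slope of $f$ is even. Banerjee and Ghate \cite{BaG} extended it to
all places where the adjoint lift of $f$ has finite slope. Supercuspidal primes
have no slope. They were treated by Bhattacharya and Ghate \cite{BhG} for odd
$p$, and by Banerjee and Mandal \cite{BM} for all $p$. In the dihedral case,
which is the only one for odd $p$, their formulas involve Fourier coefficients
at auxiliary primes chosen by congruences modulo the level, and so are not
local.

Our main result removes the auxiliary primes. It gives the class of $X$ at
every $v\mid p$, including $p=2$, in terms of the local $p$-adic Galois
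representation, unless that representation is induced from a quadratic field
not contained in $F_v$. An example shows that this exception cannot be removed.
At a dihedral supercuspidal prime the missing local invariant turns out to be
the position of the Hodge filtration, and in depth zero one again obtains the
parity of a slope. Along the way we show that a single supercuspidal prime
gives a formula for the global class of $X$.

One might hope that the weight, the local automorphic representation $\pi_p$
and the field $F_v$ already determine the class at a supercuspidal prime. We
disprove this for every sufficiently large $p$, by constructing pairs of
newforms which share these data and have different classes at $v$. The
construction also shows that every odd prime lies under a ramified place of
$X$ for infinitely many forms of weight $2$ and level prime to it. We end with
some examples drawn from the tables of \cite{GGQ}.

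\section{Statement of results}\label{statements}

Let $f=\sum a_nq^n$ have weight $k\ge2$, level $N$, nebentypus $\epsilon$ and
Hecke field $E$. The centre $F$ of $X$ is generated by the numbers
$a_\ell^2\epsilon(\ell)^{-1}$ with $\ell\nmid N$. At a real place $X$ is split
if and only if $k$ is even \cite[Theorem 3.1]{Momose}.

Fix a prime $p$ and an embedding $\Qbar\subset\Qbar_p$. Let $v$ denote both the
valuation with $v(p)=1$ and the resulting place of $F$, and put
$d_v=[F_v:\Q_p]$. We write $X_v=+1$ if $X\otimes_FF_v$ is a matrix algebra over
$F_v$, and $X_v=-1$ otherwise. The Hilbert symbol of $F_v$ is $(\ ,\ )_v$. Let
$u$ be a generator of $\mu_{p-1}\subset\Q_p$ if $p$ is odd, and let $u=5$ if
$p=2$. Then $\Q_p(\sqrt u)$ is unramified and $(u,x)_v=(-1)^{d_vv(x)}$.

Frobenius elements are arithmetic and correspond to uniformizers. Let
$G_p\supset W_p$ be the Galois and Weil groups of $\Q_p$. Let
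$\rho:G_\Q\to\GL_2(\Qbar_p)$ be the representation attached to $f$, with
$\det\rho=\epsilon\cyc^{k-1}$. Let $r:W_p\to\GL_2(\Qbar)$ be the semisimple
representation attached to $\pi_p$, with
$\det r(g)=\epsilon(g)p^{(k-1)\deg g}$. It is either reducible, or dihedral
(irreducible and induced), or primitive. The last case occurs only for $p=2$.
In the first two cases we need some notation.

\smallskip
\noindent\emph{The reducible case.}
Write $r=\chi_1\oplus\chi_2$ and regard $\eta=\chi_1/\chi_2$ as a character of
$\Q_p^\times$. Suppose that $\eta$ does not have order $2$. Put
$\Delta=(\eta(x)-\eta(x)^{-1})^2$ for any $x$ with $\eta(x)^2\ne1$, and
$\Delta=1$ if $\eta=1$. Put
\[
\nu(x)=\begin{cases}\eta(x)+\eta(x)^{-1}+2&\text{if }\eta(x)\neq-1,\\
-\Delta&\text{if }\eta(x)=-1.\end{cases}
\]
For odd $p$ let $\cU=\{u\}$ and $u^\vee=-p$. For $p=2$ let $\cU=\{-1,5\}$,
$(-1)^\vee=-1$ and $5^\vee=2$. Let $t$ be the product of the $x^\vee$ over those
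$x\in\cU$ with $\eta(x)=-1$.

\smallskip
\noindent\emph{The dihedral case.}
Let $K'/\Q_p$ be a finite Galois extension over which $\rho$ becomes
crystalline, let $K_0'$ be its maximal unramified subfield, and let
$\bD=D_{\mathrm{cris}}(\rho|_{G_{K'}})$. By Saito's theorem \cite{Saito}, $r$ is
realized, with $g$ acting as $g\varphi^{-\deg g}$, on the plane
\[
\bD\otimes_{K_0'\otimes\Qbar_p}\Qbar_p
=(K'\otimes_{K_0'}\bD)\otimes_{K'\otimes\Qbar_p}\Qbar_p .
\]
Here the maps to $\Qbar_p$ are given by multiplication. The Hodge filtration
cuts out a line $\cH$ in this plane, the \emph{Hodge line}.

Choose $K=\Q_p(\sqrt t)$ from which $r$ is induced, and $s\in W_p\setminus W_K$.
Choose a basis $e_1,e_2$ in which, up to scalars,
\[
r(h)=\begin{pmatrix}\eta(h)&0\\0&1\end{pmatrix}\quad(h\in W_K),\qquad
r(s)=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
The character $\eta$ has finite order $n\geq 2$. Define
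$z\in\Qbar_p\cup\{\infty\}$ by $\cH=\langle ze_1+e_2\rangle$. Let $K_1/\Q_p$ be
the extension of degree $2n$ cut out by the projectivization of $r$. If
$z\neq0,\infty$, put
\[
y(w)=\sum_{h\in\Gal(K_1/K)}h(w)\bigl(\eta(h)^{-1}z-\eta(h)z^{-1}\bigr)
\qquad\text{for }w\in K_1\text{ fixed by }s.
\]
The \emph{Hodge invariant} is $\cL=y(w)^2$, for any such $w$ with $y(w)\ne0$.
Finally put
\[
\Delta=(\zeta_n-\zeta_n^{-1})^2\ \text{ if }n\ge3,\qquad
\Delta=t\,(z^2-z^{-2})^2\ \text{ if }n=2,
\]
where $\zeta_n$ is a primitive $n$-th root of unity.

\begin{thm}\label{main}
Let $v\mid p$ be any finite place of $F$. In \textup{(1)--(3)} assume that
$\rho|_{G_p}$ is not induced from a quadratic extension of $\Q_p$.
\begin{enumerate}
\item If $r$ is reducible, then $\eta$ does not have order $2$, and
\[
X_v=(-1)^{m_v}\,(t,\Delta)_v,\qquad m_v=d_v\cdot v\bigl(p^{k-1}\nu(p)\bigr).
\]
\item If $r$ is dihedral, then $\Delta$ and $\cL$ are defined and lie in
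$F_v^\times$, and
\[
X_v=(-1)^{(k-1)d_v}\,(\Delta,-t\cL)_v .
\]
\item If $r$ is primitive, then $X_v=(-1)^{kd_v}$.
\item If $\rho|_{G_p}$ is induced from $K=\Q_p(\sqrt t)$ and
$s\in G_p\setminus G_K$, then
\[
X_v=\bigl(t,\,-\cyc(s)^{k-1}\delta(s)\bigr)_v,
\]
where $\delta(s)=a_\ell^2\epsilon(\ell)^{-1}$ for an auxiliary prime $\ell$ as in
Section \ref{twisting}. In particular $X_v=+1$ if $K\subset F_v$.
\end{enumerate}
\end{thm}

Thus $X_v$ is determined by $F_v$ and $\rho|_{G_p}$, unless $\rho|_{G_p}$ is
induced from a field $K\not\subset F_v$. In that case it need not be; see
Section \ref{examples}.

If $p\nmid N$ and $a_p\ne0$, then $t=1$ and
$p^{k-1}\nu(p)=a_p^2\epsilon(p)^{-1}$, so (1) is the parity theorem of
\cite{GGQ} and \cite{BaG}. We claim no novelty for (1) when the adjoint slope is
finite. In the primitive case a formula involving a local determinant and a
Hilbert symbol is given in \cite{BM}; part (3) shows that only $k$ and $d_v$
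matter. The main new case is (2). In depth zero it takes the same shape as the
parity theorem.

\begin{cor}\label{slope}
Suppose that $r$ is dihedral with $K$ unramified, $\eta$ tame and $n\ge3$, and
that $z\neq0,\infty$. Put $\varpi=p^{1/(p+1)}$ and choose $a\in\Z$ with
$\eta(h)=h(\varpi^a)/\varpi^a$ on inertia. Then
\[
m_v=d_v\Bigl(k-1+2v(z)+\frac{2a}{p+1}\Bigr)
\]
is an integer, and $X$ is split at $v$ if and only if $m_v$ is even.
\end{cor}

Parts (2) and (3) come from a global statement. Let $B_p$ be the quaternion
algebra over $\Q$ ramified at $p$ and $\infty$. If $r$ is irreducible, let $A$ be
the $F$-span of the matrices $\alpha(g)^{-1}r(g)$, $g\in W_p$, where
$\alpha(g)\in E^\times$ is the scalar recalled in Section \ref{twisting}.

\begin{thm}\label{global}
Suppose that $\pi_p$ is supercuspidal. Then $A$ is a totally definite
quaternion algebra over $F$, and
\[
[X]=[A]+(k-1)[B_p\otimes F]\quad\text{in }\Br(F).
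\]
If $r$ is primitive, then $[X]=k\,[B_2\otimes F]$.
\end{thm}

So one primitive prime forces $X$ to be a matrix algebra over $F$ in even
weight, and to be equivalent to Hamilton's quaternions over $F$ in odd weight.

Our last result shows that the Hodge line cannot be left out of Theorem
\ref{main}(2). Let $[\,\cdot\,]$ be the Teichm\"uller character of
$\Z_{p^2}^\times$, regarded as a character of inertia. For an integer $b$ which
is either $0$ or not divisible by $p+1$, put
$\tau_b=[\,\cdot\,]^b\oplus[\,\cdot\,]^{pb}$. We say that $f$ has type $\tau_b$
if $b=0$ and $p\nmid N$, or if $b\neq0$ and $r$ restricts to $\tau_b$ on inertia.
The $\tau_b$ with $b\ne0$ are the supercuspidal types of depth zero.

\begin{thm}\label{exist}
Let $p$ be odd and $k\ge2$, and suppose that $p+1$ divides neither $k-1$ nor
$k-1-b$.
\begin{enumerate}
\item There are infinitely many non-CM newforms $f$ of weight $k$ and type
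$\tau_b$, no two of which are twists of each other, with $X_v=-1$.
\item Suppose that $b\ne0$ and that $p$ exceeds an absolute constant. The forms
in \textup{(1)} can be chosen so that for each of them there is a non-CM
newform $f'$ of weight $k$ with
\[
\pi_p(f')\cong\pi_p(f),\qquad F'_v=F_v,\qquad X'_v=+1 .
\]
\end{enumerate}
\end{thm}

Since $\tau_b=\tau_{pb}$, the theorem covers every $\tau_b$ in weight $2$.
Theorem \ref{main} has no restrictions, but our proof that it is sharp does. We
have no analogue of Theorem \ref{exist} for types of positive depth or for
$k\equiv1\bmod{p+1}$, and we show that the auxiliary prime in Theorem
\ref{main}(4) is needed only by an example with $p=2$.

The idea of letting $X$ act on filtered modules is due to Brown and Ghate
\cite{BrG}. The filtered modules themselves were classified for odd $p$ by
Ghate and M\'ezard \cite{GM}, though we do not use the classification. The
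algebra $B_p$ appears for the same reason as it does for supersingular elliptic
curves. For crystalline representations the change of inner form between the
\'etale and crystalline realizations is described in general in
\cite[Chapter 1]{RZ} and \cite{Wint}; we make a direct computation. The proof of
Theorem \ref{exist} combines a parity count with Carayol's method of changing
the character \cite{Car89} at a Taylor--Wiles prime \cite{TW}. Local types were
used to control inner twists in \cite{DW}. Part (2) relies on the lifting
theorem of Fakhruddin, Khare and Patrikis \cite{FKP}.

\section{Twisting Operators}\label{twisting}

This section recalls standard constructions, due to Ribet and Momose, in the
form we need. Let $\Gamma=\Gal(E/F)$. For $\gamma\in\Gamma$ there is a unique
Dirichlet character $\chi_\gamma$ with $f^\gamma=f\otimes\chi_\gamma$. By
\cite[Theorem 2.1]{GGQ} we have $X=\bigoplus_\gamma Ex_\gamma$, where
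$x_\gamma e=\gamma(e)x_\gamma$ and
$x_\gamma x_{\gamma'}=c(\gamma,\gamma')x_{\gamma\gamma'}$ for a $2$-cocycle $c$.

The primes with $a_\ell=0$ have density zero \cite[Th\'eor\`eme 15]{Serre81}. So
for $g\in G_\Q$ we may choose a prime $\ell\nmid N$ with $a_\ell\ne0$ at which
$\epsilon$ and all the $\chi_\gamma$ take the same values as at $g$. Put
\[
\alpha(g)=a_\ell,\qquad \delta(g)=a_\ell^2\epsilon(\ell)^{-1}=a_\ell\bar a_\ell .
\]
Then $\gamma(\alpha(g))=\chi_\gamma(g)\alpha(g)$ for all $\gamma$. Hence $\alpha$
and $\delta$ induce homomorphisms from $G_\Q$ to $E^\times/F^\times$ and to
$F^\times/F^{\times2}$ which do not depend on the choices. Each $\delta(g)$ is
totally positive. Since $r^\gamma\cong r\otimes\chi_\gamma$, we have
$\tr r(g)\in\alpha(g)F$ for $g\in W_p$. Therefore
\begin{equation}\label{deltatrace}
\delta(g)\equiv(\tr r(g))^2\,\epsilon(g)^{-1}\bmod F^{\times2}
\qquad\text{if }\tr r(g)\neq0 .
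\end{equation}

Let $C\subset\Qbar_p$ be a finite Galois extension of $\Q_p$ containing $E$,
which we enlarge when necessary. Let $V=C^2$ be the space of $\rho$. It is
obtained from the $p$-adic realization of the motive by extending scalars along
$E\otimes\Q_p\to C$. (Passing to the dual would replace $X$ by its opposite,
which has the same class.) For $\sigma\in\Gal(C/F_v)$ with restriction $\gamma$ to
$E$, put $\chi_\sigma=\chi_\gamma$ and $T_\sigma=x_\gamma\otimes\sigma$. This is a
$\sigma$-semilinear bijection of $V$, and
\begin{equation}\label{T}
T_\sigma T_\tau=c(\sigma,\tau)T_{\sigma\tau},\qquad
T_\sigma\rho(g)=\chi_\sigma(g)\rho(g)T_\sigma .
\end{equation}
To see the second relation, note that $T_\sigma$ commutes with an open normal
subgroup of $G_\Q$. That subgroup acts absolutely irreducibly, as $f$ has no CM.
So $T_\sigma\rho(g)T_\sigma^{-1}$ is a scalar multiple of $\rho(g)$, and comparing
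traces identifies the scalar.

By Galois descent, the commutant $D_v$ of the $T_\sigma$ in $\End_C(V)$ is a
quaternion algebra over $F_v$. Its class is that of $c$, namely $X_v$. By
\eqref{T},
\begin{equation}\label{inD}
\alpha(g)^{-1}\rho(g)\in D_v\qquad\text{for all }g\in G_\Q .
\end{equation}
The same construction gives $D_\lambda$ at every finite place $\lambda$ of $F$.

\begin{proof}[Proof of Theorem \ref{main}(4)]
We have $\rho|_{G_K}=\psi\oplus\psi^s$ for a Hodge--Tate character $\psi$ with
weights $0$ and $k-1$. Such a character is locally algebraic
\cite[Chapter III, Appendix]{Serre68}, so $\psi/\psi^s$ equals
$(x/\bar x)^{\pm(k-1)}$ on an open subgroup of $\cO_K^\times$. Choose $g\in G_K$
such that $\beta=(\psi/\psi^s)(g)$ is an element of $K$ of norm $1$ other than
$\pm1$. By \eqref{inD},
\[
i=\frac{2\rho(g)}{\tr\rho(g)}-1\quad\text{and}\quad j=\alpha(s)^{-1}\rho(s)
\]
lie in $D_v$. In an eigenbasis for $G_K$ the first is diagonal of trace zero and
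the second is antidiagonal, so they anticommute. We have
$i^2=\bigl(\frac{\beta-1}{\beta+1}\bigr)^2\in t\,\Q_p^{\times2}$ and
$j^2=-\cyc(s)^{k-1}\delta(s)^{-1}$. The formula follows.
\end{proof}

\section{Ramification and Slopes}\label{slopes}

We prove the formula in Theorem \ref{main}(1), assuming that $\eta$ does not have
order $2$. That assumption is justified in Lemma \ref{induced} below.

We use Quer's formula \cite[Th\'eor\`eme 3]{Quer}, \cite[Theorem 4.1]{GGQ}. Write
$\delta(g)=\prod_iz_i^{e_i(g)}$, where $z_i\in F^\times$ and $(-1)^{e_i}$ is the
character of $\Q(\sqrt{t_i})$. The formula states that
\[
[X]=[c_\epsilon]+\sum_i(t_i,z_i),
\]
where $c_\epsilon$ is the restriction to $F$ of the obstruction in $\Br(\Q)$ to
$\epsilon$ being the square of a character. (The characters $\psi_\gamma$ of
\cite{GGQ} are $g\mapsto\gamma(\sqrt{\delta(g)})/\sqrt{\delta(g)}$, so the pairs
$(t_\gamma,z_{n_\gamma})$ used there give such an expression for $\delta$.)

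A character of $\Q_p^\times$ is a square exactly when it is trivial at $-1$. The
value of $\epsilon|_{W_p}$ at $-1$ is $\chi_1\chi_2(-1)=\eta(-1)$. So $c_\epsilon$
contributes $\eta(-1)^{d_v}$ at $v$. Put $p^\vee=u$. Then $x\mapsto x^\vee$ takes
the basis $\{p\}\cup\cU$ of $\Q_p^\times/\Q_p^{\times2}$ to its dual basis for the
Hilbert symbol. Expanding each $t_i$ in the dual basis gives
\begin{equation}\label{localquer}
X_v=\eta(-1)^{d_v}\,(u,\delta(p))_v\prod_{x\in\cU}(x^\vee,\delta(x))_v .
\end{equation}

All the numbers $\eta(x)+\eta(x)^{-1}$ lie in $F$. Hence so do the products
$(\eta(x)-\eta(x)^{-1})(\eta(x')-\eta(x')^{-1})$, and $\Delta$ is well defined in
$F^\times/F^{\times2}$. We claim that
\[
\delta(x)\equiv p^{(k-1)v(x)}\nu(x)\bmod F^{\times2}.
\]
If $\eta(x)\ne-1$ this is \eqref{deltatrace}. If $\eta(x)=-1$, choose $x'$ with
$\eta(x')^2\neq1$. Then $\delta(x)\equiv\delta(xx')\delta(x')$ and
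$\nu(xx')\nu(x')=4-(\eta(x')+\eta(x')^{-1})^2\equiv-\Delta$, which proves the
claim. In particular $(u,\delta(p))_v=(-1)^{m_v}$. It remains to show that
\[
\eta(-1)^{d_v}\prod_{x\in\cU}(x^\vee,\nu(x))_v=(t,\Delta)_v .
\]

Let $p$ be odd and put $\zeta=\eta(u)\in\mu_{p-1}\subset\Q_p$. Then
$(-p,\zeta)_v=\zeta^{d_v(p-1)/2}=\eta(-1)^{d_v}$. If $\zeta\ne-1$, then
$\nu(u)=(1+\zeta)^2/\zeta$ and the left side is $1$. If $\zeta=-1$, then
$\nu(u)=\zeta\Delta$ and the left side is $(-p,\Delta)_v$.

Let $p=2$. Since $(-1,-1)_v=(-1)^{d_v}$, the product
$\eta(-1)^{d_v}(-1,\nu(-1))_v$ is $1$ if $\eta(-1)=1$, and is $(-1,\Delta)_v$ if
$\eta(-1)=-1$. The order of $\eta(5)$ is a power of $2$. If it is $2$, then
$(2,\nu(5))_v=(2,-\Delta)_v=(2,\Delta)_v$. If it is $1$ or $4$, then $\nu(5)$ is
$4$ or $2$, and if it is at least $8$, then $\sqrt2\in F$. In these last cases
$(2,\nu(5))_v=1$. This completes the proof.

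\section{Supercuspidal Places}\label{supercuspidal}

In this section $r$ is either irreducible, or reducible with $\eta$ of order $2$.
In both cases $\rho|_{G_p}$ is potentially crystalline and its Weil
representation is $r$ itself, with no need to semisimplify \cite{Saito}. So the
Hodge line is defined.

Put $\beta=p^{(k-1)/2}$. The representation $g\mapsto\beta^{-\deg g}r(g)$ has
finite projective image and determinant of finite order, so it has finite image.
Enlarge $K'$ so that this representation and all the $\chi_\sigma$ are trivial on
$W_{K'}$, and so that $\sqrt u\in K'$. Assume that $C$ contains $K'$ and $\sqrt p$.
Put $G'=\Gal(K'/\Q_p)$, and take $\bD$ with coefficients in $C$.

An element of $W_{K'}$ of degree $[K_0':\Q_p]$ acts trivially on $\bD$, so
$(\beta\varphi)^{[K_0':\Q_p]}=1$. By Hilbert's Theorem 90,
\[
\bD=K_0'\otimes_{\Q_p}V',\qquad V'=\bD^{\beta\varphi=1},\qquad\dim_CV'=2 .
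\]
The space $V'$ maps isomorphically onto the space of $r$, and we identify the
two. On it $r(g)=\beta^{\deg g}g$.

\begin{prop}\label{descent}
There are $\sigma$-semilinear bijections $T'_\sigma$ of $V'$, for
$\sigma\in\Gal(C/F_v)$, with the following properties.
\begin{enumerate}
\item $T'_\sigma r(g)=\chi_\sigma(g)r(g)T'_\sigma$ for $g\in W_p$.
\item $1\otimes T'_\sigma$ preserves the Hodge filtration on
$K'\otimes_{\Q_p}V'=K'\otimes_{K_0'}\bD$.
\item The commutant of the $T'_\sigma$ in $\End_C(V')$ is a quaternion algebra over
$F_v$ of class $(-1)^{(k-1)d_v}X_v$.
\end{enumerate}
\end{prop}

\begin{proof}
The operator $T_\sigma$ is $\Q_p$-linear and commutes with $G_{K'}$. It therefore
induces a $K_0'$-linear, $\sigma$-semilinear operator on $\bD$ which commutes with
$\varphi$ and preserves the filtration. The relations \eqref{T} hold on $\bD$, with
$\rho(g)$ replaced by the action of $g\in G'$.

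Write $\sigma(\beta)=(-1)^{e(\sigma)}\beta$ with $e(\sigma)\in\{0,1\}$. Then
$T_\sigma$ maps $V'$ to the subspace where $\beta\varphi=(-1)^{e(\sigma)}$.
Multiplication by $\sqrt u\in K_0'$ anticommutes with $\varphi$. Hence
\[
T'_\sigma=(\sqrt u)^{e(\sigma)}T_\sigma
\]
preserves $V'$. It satisfies (2). It satisfies (1) because
$r(g)=g\varphi^{-\deg g}$ is $K_0'$-linear on $\bD$. Finally
\[
T'_\sigma T'_\tau=u^{e(\sigma)e(\tau)}c(\sigma,\tau)\,T'_{\sigma\tau},
\]
and the cocycle $u^{e(\sigma)e(\tau)}$ has class
$(u,p^{k-1})_v=(-1)^{(k-1)d_v}$. This gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{global} and of Theorem \ref{main}(3)]
Since $\alpha$ is multiplicative modulo $F^\times$, the space $A$ is an
$F$-algebra. It spans $\mathrm M_2(\Qbar)$, as $r$ is irreducible, and its traces
lie in $F$. The trace pairing then shows that $\dim_FA=4$. So $A$ is a quaternion
algebra. We compare it with $X$ at each place of $F$.

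At a finite place $\lambda\nmid p$, the $\lambda$-adic representation restricts to
$r$ on $W_p$ \cite{Car86}. So \eqref{inD} embeds $A$ in $D_\lambda$, and $A$ and $X$
have the same class at $\lambda$.

At any place $v\mid p$, Proposition \ref{descent}(1) shows that $A$ commutes with
the $T'_\sigma$. So $A_v=A\otimes_FF_v$ is their commutant, and has class
$(-1)^{(k-1)d_v}X_v$. The class of $B_p\otimes F_v$ is $(-1)^{d_v}$.

At a real place, the elements $\alpha(g)^{-1}r(g)$ have reduced norm
$p^{(k-1)\deg g}\delta(g)^{-1}>0$. If $A$ were split there, the projective image
of $r$ would be a finite subgroup of $\mathrm{PSL}_2(\R)$. It would then be cyclic,
contrary to irreducibility. So $A$ is totally definite. Since $X$ has class
$(-1)^k$ at real places, the formula holds there too, and hence in $\Br(F)$.

If $r$ is primitive, its projective image contains the alternating group $A_4$.
Lift an involution of $A_4$ to $j_1\in A$. Let $j_2,j_3$ be its conjugates under a
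lift of an element of order $3$. These three elements anticommute, they have the
same square $x\in F^\times$, and $j_1j_2\in F^\times j_3$. So $-x^2\equiv x$ modulo
squares, and $A=(-1,-1)_F=B_2\otimes F$. This gives the last assertion of Theorem
\ref{global}, and Theorem \ref{main}(3) is its local form.
\end{proof}

We now bring in the Hodge line. Let $\Fil\subset K'\otimes_{\Q_p}V'$ be the proper
nonzero step of the filtration. It is free of rank one over $K'\otimes C$ and is
stable under the diagonal action of $G'$. Under the isomorphism
$K'\otimes V'\cong\prod_{g\in G'}V'$, $x\otimes e\mapsto(g(x)e)_g$, this stability
says that
\begin{equation}\label{fil}
\Fil=\prod_{g\in G'}r(g)^{-1}\cH .
\end{equation}
Here and below we evaluate $r$ on elements of $G'$ only where scalars do not
matter. Put
\[
H=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
S=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]

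\begin{lemma}\label{induced}
The representation $\rho|_{G_p}$ is induced from a quadratic extension in each of
the following cases:
\begin{enumerate}
\item $r$ is reducible and $\eta$ has order $2$;
\item $r$ is dihedral and $z\in\{0,\infty\}$;
\item $r$ is dihedral, $n=2$ and $z^4=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $J\in\GL(V')$ fixes $\cH$ and that $Jr(g)J^{-1}=\psi(g)r(g)$ for a
nontrivial quadratic character $\psi$. By \eqref{fil}, $1\otimes J$ is an
automorphism of the filtered $\varphi$-module $\bD$. It therefore gives an
automorphism $J$ of $V$ with $J\rho(g)J^{-1}=\psi(g)\rho(g)$ for $g\in G_p$. The two
eigenlines of $J$ are preserved by $\ker\psi$ and exchanged by the rest of $G_p$.
So $\rho|_{G_p}$ is induced.

In case (2) take $J=H$. In case (3) take $J=S$ if $z^2=1$, and $J=HS$ if $z^2=-1$.
In case (1), $\cH$ is not an eigenline of $r$. For otherwise $K_0'\otimes\cH$ would
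be a sub-$\varphi$-module of slope $-(k-1)/2$ and Hodge number $0$, contrary to
weak admissibility. So there is an eigenbasis of $r$ with
$\cH=\langle e_1+e_2\rangle$, and we take $J=S$.
\end{proof}

This completes the proof of Theorem \ref{main}(1). From now on $r$ is dihedral.
The next lemma recovers $A_v$ from the Hodge line.

\begin{lemma}\label{traces}
Let $\xi$ be a nilpotent endomorphism of $V'$ with kernel $\cH$. For $w\in K_1$ put
\[
\xi_w=\sum_{g\in\Gal(K_1/\Q_p)}g(w)\,r(g)^{-1}\xi\,r(g).
\]
There is a $\mu\in C^\times$ such that $\mu\xi_w\in A_v$ for all $w$.
\end{lemma}

\begin{proof}
Let $\mathcal N\subset K'\otimes_{\Q_p}\End_C(V')$ consist of the endomorphisms
which kill $\Fil$ and have image in $\Fil$. It is free of rank one over
$K'\otimes C$. It is stable under the diagonal action of $G'$ and, by Proposition
\ref{descent}(2), under conjugation by the $1\otimes T'_\sigma$. These two actions
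commute, by Proposition \ref{descent}(1). Applying Hilbert's Theorem 90 to each in
turn, we find a generator $\Xi$ of $\mathcal N$ fixed by both. In particular
$\Xi\in K'\otimes_{\Q_p}A_v$.

For $g\in G'$ let $\Xi_g\in\End_C(V')$ be the image of $\Xi$ under
$x\otimes T\mapsto g(x)T$. Then $\Xi_1=\mu\xi$ with $\mu\in C^\times$, and invariance
under $G'$ gives $\Xi_g=r(g)^{-1}\Xi_1r(g)$. Apply the $\Q_p$-linear form
$x\mapsto\mathrm{Tr}_{K'/\Q_p}(wx)$ to the first factor of $\Xi$. The result lies in
$A_v$ and equals $\sum_{g\in G'}g(w)\Xi_g=[K':K_1]\,\mu\xi_w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
By Lemma \ref{induced} we have $z\ne0,\infty$, and $z^4\neq1$ if $n=2$. The elements
of $\Gal(K_1/K)$ restrict to distinct embeddings of the fixed field of $s$ in
$K_1$, so they are linearly independent on it. Hence $y(w)$ vanishes for all $w$
only if $z^2=\eta(h)^2$ for all $h$. That would force $n=2$ and $z^2=1$. So $\cL$ is
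defined.

Take $\xi=\left(\begin{smallmatrix}1&-z\\z^{-1}&-1\end{smallmatrix}\right)$. If
$s(w)=\pm w$, then splitting the sum into two cosets gives
\[
\xi_w=Y\pm SYS,\qquad
Y=\sum_{h\in\Gal(K_1/K)}h(w)
\begin{pmatrix}1&-\eta(h)^{-1}z\\ \eta(h)z^{-1}&-1\end{pmatrix}.
\]
For $w=\sqrt t$ this is $2n\sqrt t\,H$, and for $w$ fixed by $s$ it is $-y(w)S$. So
by Lemma \ref{traces} the anticommuting elements
\[
i=\mu\sqrt t\,H,\qquad j=\mu\,y(w)\,S
\]
lie in $A_v$. It follows that $\cL=t\,j^2/i^2\in F_v^\times$, and that $A_v$ has class
\[
(i^2,j^2)_v=(i^2,-j^2/i^2)_v=(i^2,-t\cL)_v .
\]
In view of Theorem \ref{global}, it remains to show that $\Delta$ lies in
$i^2F_v^{\times2}$. We use that two nonzero elements of $A_v$ which are
proportional over $C$ are proportional over $F_v$.

Suppose that $n\ge3$, and choose $h$ with $\eta(h)=\zeta_n$. Then $A$ contains
\[
\frac{2r(h)}{\tr r(h)}-1=\frac{\zeta_n-\zeta_n^{-1}}{2+\zeta_n+\zeta_n^{-1}}\,H .
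\]
Since $\zeta_n+\zeta_n^{-1}\in F$, the claim follows.

Suppose that $n=2$. Write $K_1=K(\sqrt{t'})$ with $t'\in\Q_p$ and $\sqrt{t'}$ fixed
by $s$, and define $j$ using $w=\sqrt{t'}$. Then $y(w)=2\sqrt{t'}(z-z^{-1})$, so
$(z-z^{-1})^2\in F_v$. With $w'=\sqrt t\sqrt{t'}$, the algebra $A_v$ contains
\[
ij=2\mu^2w'(z-z^{-1})HS\qquad\text{and}\qquad\mu\xi_{w'}=-2\mu w'(z+z^{-1})HS .
\]
Hence $\mu\in F_v^\times\cdot(z+z^{-1})/(z-z^{-1})$. Therefore $i^2=\mu^2t$ equals
$t(z^2-z^{-2})^2$ up to a square in $F_v^\times$.
\end{proof}

\begin{remark}
The element $j$ is proportional to $\alpha(s)^{-1}r(s)$. Comparing squares gives
\[
\delta(s)\equiv-p^{(k-1)\deg s}\,t\,\Delta\,\cL\bmod F_v^{\times2}.
\]
So the Hodge invariant computes, modulo squares, the auxiliary Fourier
coefficient attached to $s$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{slope}]
The only nontrivial character fixing $r$ under twisting is that of $K$, since
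$n\ge3$. If $\rho|_{G_p}$ were induced, $H$ would therefore preserve $\cH$, which is
excluded by $z\ne0,\infty$. So Theorem \ref{main}(2) applies.

Changing $s$ or the scaling of the basis multiplies $z$ by a root of unity. We may
thus take $s$ of degree $1$ and fixing $\varpi$. The characters $\eta$ and
$h\mapsto h(\varpi^a)/\varpi^a$ of $W_K$ agree on inertia and are trivial on $s^2$,
so they are equal. Then $\varpi^a\in K_1$, and $y(\varpi^a)=nz\varpi^a$ because
$\eta^2\neq1$. As $n$ divides $p+1$, we get $v(\cL)=2v(z)+2a/(p+1)$. Also
$K=\Q_p(\zeta_n)$, so $\Delta\equiv t\equiv u$ modulo squares. Hence
$(\Delta,-t\cL)_v=(-1)^{d_vv(\cL)}$.
\end{proof}

\section{Forms with Prescribed Ramification}\label{existence}

We prove Theorem \ref{exist}. All newforms are viewed as having coefficients in
$\Qbar_p$, so that $\Gal(\Qbar_p/\Q_p)$ acts on them. We write $\bar\rho_f$ for the
semisimplified reduction of the $p$-adic representation $\rho_f$.

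\subsection{CM forms}
Choose a prime $\ell_0>p+1$ with $\ell_0\equiv3\bmod4$ such that $p$ is inert in
$M=\Q(\sqrt{-\ell_0})$. The class number $h_M$ is odd and the units of $M$ are
$\pm1$. Let $\chi_M$ be the quadratic character of $M$, and let $c$ now denote the
conjugation of $M$. Identify $M_p$ with $\Q_{p^2}\subset\Qbar_p$. Choose a prime
$\ell$, inert in $M$, with
\[
\ell\equiv p\bmod{p^2-1},\qquad\ell\equiv1\bmod p .
\]
Let $\theta_\ell:\F_{\ell^2}^\times\to\mu_{p^2-1}\subset\Q_{p^2}$ be a surjective
character. Then $\theta_\ell^c=\theta_\ell^p$, and $\theta_\ell/\theta_\ell^c$ has
order $p+1>2$.

Let $\Psi$ be the set of continuous $\Qbar_p^\times$-valued idele class characters
of $M$ whose restrictions to the local units are
\[
x^{1-k}[x]^b\ \text{ at }p,\qquad\theta_\ell\ \text{ at }\ell,\qquad
\theta_0\ \text{ at }\ell_0,\qquad1\ \text{ elsewhere.}
\]
Here $\theta_0$ is the trivial or the quadratic character of $\F_{\ell_0}^\times$,
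whichever makes the product of these characters trivial at $-1$. Then
$|\Psi|=h_M$. The representations $\Ind_M^\Q\psi$, for $\psi\in\Psi$, belong to
distinct CM newforms of weight $k$ and type $\tau_b$. Their inertial types
$\tau^{(\ell)}$ and $\tau^{(\ell_0)}$ at $\ell$ and $\ell_0$ do not depend on $\psi$.

Let $\cR$ be the set of reductions $\Ind\bar\psi$. Since $\bar\psi/\bar\psi^c$ has
order greater than $2$ on inertia at $\ell$, each member of $\cR$ is irreducible and
has $\chi_M$ as its only nontrivial self-twist. If $\sigma\in\Gal(\Qbar_p/\Q_p)$ and
$\psi\in\Psi$, then $\sigma\psi$ or $\sigma\psi^c$ lies in $\Psi$, according as
$\sigma$ is trivial on $\Q_{p^2}$ or not. So $\cR$ and the three types are stable
under $\Gal(\Qbar_p/\Q_p)$.

Let $\Sigma$ be the finite set of newforms $f$ of weight $k$ with
$\bar\rho_f\in\cR$ which have types $\tau_b$, $\tau^{(\ell)}$, $\tau^{(\ell_0)}$ at
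$p$, $\ell$, $\ell_0$ and are unramified elsewhere.

\begin{lemma}\label{odd}
$|\Sigma|$ is odd.
\end{lemma}

\begin{proof}
Twisting by $\chi_M$ is an involution of $\Sigma$. We show that its fixed points are
the $h_M$ forms coming from $\Psi$. A fixed point has the form $\Ind\psi'$. After
replacing $\psi'$ by $\psi'^c$ if necessary, $\psi'$ is $x^{1-k}[x]^{b'}$ on the units
at $p$, with $b'\in\{b,pb\}$. On the other units it is $\theta_\ell$ or
$\theta_\ell^c$ at $\ell$, it is $\theta_0$ at $\ell_0$, and it is trivial elsewhere.
Moreover $\bar\psi'$ equals $\bar\psi$ or $\bar\psi^c$ for some $\psi\in\Psi$.

If $\bar\psi'=\bar\psi^c$, then $b'+1-k\equiv p(b+1-k)\bmod{p^2-1}$. For $b'=b$ this
says that $p+1$ divides $k-1-b$, and for $b'=pb$ that it divides $k-1$. Both are
excluded. So $\bar\psi'=\bar\psi$. The characters $[x]^{b'}$ and $\theta_\ell$ have
order prime to $p$, so they are determined by their reductions. Hence
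$\psi'\in\Psi$.
\end{proof}

\subsection{Changing the type at one prime}
Let $q\ne\ell$ be any prime which is inert in $M$ and satisfies $q\equiv1\bmod p$.
Every member of $\cR$ has trace $0$ at a Frobenius element at $q$. Let $\chi$ be a
character of $\F_q^\times$ of order $p$. Define $\Sigma_q$ in the same way as
$\Sigma$, except that the inertial type at $q$ is to be $\chi\oplus\chi^{-1}$.

\begin{lemma}\label{double}
$|\Sigma_q|=2|\Sigma|$.
\end{lemma}

\begin{proof}
We use automorphic forms on $B_\ell^\times$. Let $U$ be the group of units of the
completion of an Eichler order of level $q$. At each of $p$, $\ell$, $\ell_0$ there
is a representation of the local factor of $U$ which detects the prescribed type.
It occurs once in the local representations of that type (or in their
Jacquet--Langlands transfers, at $\ell$), and not in the other relevant ones. At
$\ell$ it is the character $\theta_\ell$; at $p$ and $\ell_0$ see \cite{Hen}. Let $W$
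be a $U$-stable lattice, over a large $p$-adic ring of integers, in the tensor
product of their duals with the algebraic representation of weight $k$.

For $\chi'\in\{1,\chi\}$ let $W_{\chi'}$ be the twist of $W$ by the character
$\left(\begin{smallmatrix}x&*\\ *&x'\end{smallmatrix}\right)\mapsto\chi'(x/x')$ of
the Iwahori subgroup $U_q$. Let $\mathcal S_{\chi'}$ be the module of
$U$-equivariant functions from $B_\ell^\times\backslash\widehat B_\ell^\times$ to
$W_{\chi'}$. It is a direct sum of invariants of $W_{\chi'}$ under finite subgroups
of $B_\ell^\times$. These have order prime to $p$, since $\ell$ splits in
$\Q(\zeta_p)$ and so that field does not embed in $B_\ell$. The formation of
$\mathcal S_{\chi'}$ therefore commutes with reduction modulo the maximal ideal.
As $\chi$ reduces to $1$, the reductions of $\mathcal S_1$ and $\mathcal S_\chi$ are
isomorphic as modules for the Hecke operators away from $p\ell\ell_0q$. So their
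localizations at the maximal ideals given by $\cR$ have the same total rank.

We compute the two ranks by the Jacquet--Langlands correspondence. One-dimensional
representations do not occur, because of the type at $\ell$. For $\chi'=\chi$ the
rank is $|\Sigma_q|$. For $\chi'=1$ each member of $\Sigma$ counts twice, and the
only other possible contributions come from forms which are an unramified twist of
Steinberg at $q$. There are none, since for such a form the trace of Frobenius at
$q$ is a unit times $1+q\equiv2$, whereas it is $0$ for members of $\cR$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}(1)]
For $f\in\Sigma_q$ the local representation at $q$ is a sum of two characters whose
ratio is ramified. It is not fixed by twisting by $\chi_M$, which is unramified and
nontrivial at $q$. So $\chi_M$ acts freely on $\Sigma_q$. Since members of $\cR$ have
no other self-twist, no form in $\Sigma_q$ has CM.

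By Lemmas \ref{odd} and \ref{double}, the number of pairs $\{f,f\otimes\chi_M\}$ in
$\Sigma_q$ is odd. Put $L=\Q_p(\zeta_p+\zeta_p^{-1})$. The group $\Gal(\Qbar_p/L)$
permutes these pairs, so it has an orbit of odd length. Let $f$ belong to a pair in
such an orbit. The stabilizer of the pair fixes $F$, because twisting does not
change the generators of $F$. The type at $q$ shows that
$\zeta_p+\zeta_p^{-1}\in F$. Hence
\[
F_v\supset L\quad\text{and}\quad[F_v:L]\text{ is odd.}
\]
In particular the residue field $\kappa$ of $F_v$ has odd degree over $\F_p$, and
$F_v(\zeta_p)/F_v$ is a ramified quadratic extension.

Suppose that $X_v=+1$. By \eqref{inD}, the projective image of $\rho_f$ is then a
compact subgroup $\mathcal G$ of $\PGL_2(F_v)$. So $\mathcal G$ fixes a point of the
Bruhat--Tits tree. Inertia at $\ell$ supplies an element of $\mathcal G$ with
eigenvalue ratio $\zeta_{p+1}$. It is represented by a matrix with eigenvalues
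$1+\zeta_{p+1}^{\pm1}$, whose reductions are conjugate over $\kappa$ and do not lie
in $\kappa$. This element fixes exactly one point of the tree, which is a vertex.
So $\mathcal G$ fixes that vertex, and every element of $\mathcal G$ has determinant
of even order in $F_v$.

On the other hand $\rho_f|_{G_q}$ is abelian, and inertia at $q$ supplies an element
with eigenvalue ratio of order $p$. That element generates a copy of $F_v(\zeta_p)$
in $\mathrm M_2(F_v)$. A Frobenius element at $q$ is therefore represented by some
$x\in F_v(\zeta_p)^\times$. The norm of $x$ has even order, so after scaling by
$F_v^\times$ we may take $x$ to be a unit. As the extension is ramified, the
eigenvalue ratio $x/\bar x$ reduces to $1$. But it must reduce to $-1$, since the
residual trace is $0$. This contradiction shows that $X_v=-1$.

The projective representation of $f$ is ramified at $q$. Different choices of $q$
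therefore give forms which are not twists of each other.
\end{proof}

\subsection{A split companion}
We use the following case of \cite[Theorem A]{FKP}. The fact that the coefficient
ring need not be enlarged is explained in Remark 1.3 and Section 1.3 of that paper.

\smallskip
\emph{Let $p$ exceed an absolute constant, and let $\cO$ be the ring of integers of a
finite extension of $\Q_p$, with residue field $\kappa$. Let
$\bar\rho:G_\Q\to\GL_2(\kappa)$ be odd and absolutely irreducible on
$G_{\Q(\zeta_p)}$, and let $\mu:G_\Q\to\cO^\times$ be a geometric lift of its
determinant. At $p$ and at each ramified prime, let a lift of $\bar\rho$ to $\cO$ with
determinant $\mu$ be given, de Rham with distinct Hodge--Tate weights at $p$. Assume
that each is a formally smooth point of the generic fibre of its lifting ring, the
ring at $p$ being the one with the given Hodge and inertial types. Then $\bar\rho$ has
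a geometric lift $\rho':G_\Q\to\GL_2(\cO)$ with determinant $\mu$ and with those types
at $p$, whose image contains the kernel of $\SL_2(\cO)\to\SL_2(\kappa)$.}

\begin{proof}[Proof of Theorem \ref{exist}(2)]
Let $f$ be as constructed above, with $\bar\rho=\bar\rho_f=\Ind\bar\psi$, and let
$\cO$ be the ring of integers of $F_v$. A character of $G_\Q$ is determined by its
restrictions to inertia groups. So $\rho_f$ and all the $\Ind\psi$, $\psi\in\Psi$,
have the same determinant $\mu$. By Galois stability $\mu$ takes values in
$\Z_p^\times$.

We check that $\bar\rho$ is defined over $\kappa$. Let
$\sigma\in\Gal(\Qbar_p/F_v)$. Then $\sigma\bar\rho\cong\bar\rho\otimes\chi_\sigma$, and
$\chi_\sigma^2=\sigma\mu/\mu=1$. Also $\sigma\bar\rho=\Ind\bar\psi_1$ for some
$\psi_1\in\Psi$, so $\bar\psi_1$ is $\bar\psi\chi_\sigma$ or $\bar\psi^c\chi_\sigma$. The
second is impossible, as $\theta_\ell/\theta_\ell^c$ has order greater than $2$. Thus
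$\chi_\sigma|_{G_M}=\bar\psi_1/\bar\psi$ is everywhere unramified, and it is trivial
because $h_M$ is odd. So $\sigma\bar\rho\cong\bar\rho$, as required. The representation
$\bar\rho$ is odd. It is absolutely irreducible on $G_{\Q(\zeta_p)}$, since
$M\not\subset\Q(\zeta_p)$ and $\bar\psi/\bar\psi^c$ is ramified at $\ell$.

At $p$ we take the lift $(\Ind\psi)|_{G_p}$. Since $p$ is inert in $M$, this does not
depend on $\psi\in\Psi$, and so its traces lie in $\Z_p$. Its reduction is absolutely
irreducible because $p+1\nmid k-1-b$. It can therefore be realized as a lift of
$\bar\rho|_{G_p}$ over $\cO$. The type $\tau_b$ is supercuspidal, so the lifting ring
is a potentially crystalline one, and its generic fibre is formally smooth
\cite[Theorem 3.3.8]{Kis08}.

The image of $\bar\rho$ has order prime to $p$, so $\bar\rho$ has a lift over $\cO$
with finite image. As $p$ is odd, a twist of this lift has determinant $\mu$. We use
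its restrictions at $\ell$ and $\ell_0$. They are formally smooth points, because their
adjoint representations have finite image and hence have no invariants after a Tate
twist.

The lifting theorem now gives $\rho'$. For $p\ge5$, every odd irreducible geometric
two-dimensional representation of $G_\Q$ with distinct Hodge--Tate weights is modular
up to twist (see \cite{Kis09} and the introduction of \cite{Pan}). So $\rho'=\rho_{f'}$
for a newform $f'$ of weight $k$ and type $\tau_b$. Its image contains an open subgroup
of $\SL_2(\cO)$, so $f'$ has no CM.

By the Chebotarev density theorem, $F'_v$ is generated over $\Q_p$ by the values of
$(\tr\rho')^2/\det\rho'$. These lie in $F_v$ and fill an open subset of it, so
$F_v'=F_v$. The image of $\rho'$ contains nontrivial unipotent elements, so $X'_v=+1$
by \eqref{inD}. Finally, a representation of $W_p$ of type $\tau_b$ is induced from a
character of $\Q_{p^2}^\times=p^\Z\times\Z_{p^2}^\times$, and is therefore determined by
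its type and its determinant. Hence $\pi_p(f')\cong\pi_p(f)$.
\end{proof}

\section{Examples}\label{examples}

The following forms have $F=\Q$. The first is attached to the elliptic curves of
conductor $19$. The labels and the ramification of the others are taken from the
tables in \cite[Section 6]{GGQ}.

\begin{center}
\begin{tabular}{lclc}
\toprule
Label & $k$ & Behaviour at $2$ & $X_2$\\
\midrule
$19A$ & $2$ & unramified, $a_2=0$ & $+1$\\
$95B_{[1,3]}$ & $2$ & unramified, $a_2=0$ & $-1$\\
$28A^3_{[0,1]}$ & $3$ & dihedral, $n=3$ & $+1$\\
$20A^3_{[0,1]}$ & $3$ & dihedral, $n=3$ & $-1$\\
$24A^3_{[0,0,1]}$ & $3$ & primitive & $-1$\\
\bottomrule
\end{tabular}
\end{center}

For the first two forms, $\rho|_{G_2}$ is crystalline with weights $0,1$ and with
Frobenius of trace zero. The two local representations are therefore unramified
twists of each other. After twisting one form by a Dirichlet character, which does not
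change the class of $X$, they become isomorphic. Yet the classes $X_2$ differ. So in the
situation of Theorem \ref{main}(4), no formula in terms of $F_v$ and $\rho|_{G_p}$ alone
can exist.

For the next two forms, $\pi_2$ has conductor $4$ and unramified central character.
This determines $\pi_2$ up to an unramified twist: it is the supercuspidal
representation of depth zero. So the conclusion of Theorem \ref{exist}(2) holds for this
pair at $p=2$, after a twist.

If $8$ exactly divides $N$ and $\epsilon$ is unramified at $2$, then $r$ is primitive.
Theorem \ref{global} then says that a form with $F=\Q$ has no quaternionic
multiplication in even weight, and has $X$ ramified exactly at $2$ and $\infty$ in odd
weight. The tables of \cite{GGQ} agree with this. They contain no such form of weight $2$
or $4$. They contain six of weight $3$ or $5$, of levels $24$, $40$ and $72$, and for each
of these $2$ is the only ramified finite prime.

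\end{document}
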